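# Top Steps Suffice for Proving Confluence by Layer Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three confluence theorems for layer systems due to Felgenhauer, Middeldorp, Zankl, and van Oostrom. It rests on one criterion: a weakly layered rewrite system is confluent if and only if any two terms connected by steps in the topmost layer are joinable. The criterion is proved by applying substitutions to conversions. Decreasing diagrams are not needed, and the proof is constructive. It also shows that one of the conditions on layered systems can be dropped.

## 1. Introduction

By Toyama's theorem [13], the union of confluent rewrite systems over disjoint signatures is confluent. Its proof cuts terms into homogeneous pieces, and the same plan underlies the persistence of confluence [1] and its preservation under currying [9]. Felgenhauer, Middeldorp, Zankl, and van Oostrom [3] axiomatized such decompositions as *layer systems*. Their main result says that confluence on terms consisting of one layer implies confluence on all terms in three situations: for weakly layered left-linear systems, for weakly layered bounded duplicating systems, and for layered systems.

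The obstacle is that layers may fuse during rewriting. The proof in [3] controls fusion by splitting a term into a base context and tall aliens, introducing two labeled auxiliary relations, and joining three kinds of peaks by decreasing diagrams [14]. This takes more than twenty lemmata.

We separate the problem into two independent parts. The first shows, for every weakly layered system, that steps below the topmost layer can be eliminated from a conversion, at the price of replacing its end points by reducts. The second shows that steps in the topmost layer are confluent. Only the second part distinguishes the three situations, and each takes a few lines because a single layer is being rewritten. All three theorems are obtained in full, and the third without its hypothesis (C₂). Apart from two textbook facts on abstract rewriting, everything is proved from the definitions.

Section 2 fixes notation. Section 3 recalls layer systems and describes what a rewrite step does to the topmost layer. The main results are stated and proved in Section 4. Section 5 compares the argument with earlier ones and records what is borrowed from them, and Section 6 concludes.

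## 2. Preliminaries

Our notation for term rewriting is standard [2]. Terms are built from a signature $\mathcal F$ and a countably infinite set $\mathcal V$ of variables. A *context* may in addition contain any number of occurrences of a special constant $\square$, the hole. The context $\square$ is called empty. Filling the holes of $C$ from left to right gives $C[t_1,\dots,t_n]$.

We write $C\sqsubseteq D$ if $D$ results from $C$ by replacing holes with contexts, and $C\sqsubset D$ if moreover $C\neq D$. Two contexts with a common upper bound have a least one, $C\sqcup D$. The positions of $C$ that carry a symbol of $\mathcal F$ form the set $\mathrm{Pos}_{\mathcal F}(C)$.

A term rewrite system (TRS) $\mathcal R$ is a set of rules $\ell\to r$ in which $\ell$ is not a variable and contains all variables of $r$. Its rewrite relation, on terms as well as contexts, is $\to$. We write $\to_{p,\ell\to r}$ to display the position and the rule of a step. A TRS is *left-linear* if no left-hand side repeats a variable. It is *confluent on* a set of terms if that set is closed under rewriting and rewriting is confluent there.

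A *conversion* is a finite sequence of forward and backward steps. Two terms are *joinable* if they have a common reduct. We use the following facts [2, Chapter 2].

- For a confluent relation, convertible elements have a common reduct. By induction, so do finitely many pairwise convertible elements.
- If ${\to}\subseteq{\Rightarrow}\subseteq{\to^*}$ and $\Rightarrow$ has the diamond property ${\Leftarrow}\cdot{\Rightarrow}\subseteq{\Rightarrow}\cdot{\Leftarrow}$, then $\to$ is confluent.

## 3. Layer Systems

Definitions 3.1 and 3.3 recall the framework of [3].

**Definition 3.1.** Let $\mathbb L$ be a set of contexts. A *top* of a term $t$ is an $L\in\mathbb L$ with $L\sqsubseteq t$, and a *max-top* is a top that is maximal for $\sqsubseteq$. We call $\mathbb L$ a *layer system* if the following hold.

- **(L₁)** Every term has a non-empty top.
- **(L₂)** For all contexts $C$, positions $p$ of $C$, and $x\in\mathcal V$, we have $C[x]_p\in\mathbb L$ exactly when $C[\square]_p\in\mathbb L$.
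- **(L₃)** $L[L|_p\sqcup N]_p\in\mathbb L$ whenever $L,N\in\mathbb L$, $p\in\mathrm{Pos}_{\mathcal F}(L)$, and $L|_p\sqcup N$ exists.

A TRS is *weakly layered* according to $\mathbb L$ if it satisfies the first of the next three conditions, and *layered* if all three hold.

- **(W)** Whenever $s\to_{p,\ell\to r}t$ and $p\in\mathrm{Pos}_{\mathcal F}(M)$ for a max-top $M$ of $s$, there is an $L\in\mathbb L$ with $M\to_{p,\ell\to r}L$.
- **(C₁)** The context $L$ in (W) is empty or a max-top of $t$.
- **(C₂)** $L[N|_p]_p\in\mathbb L$ whenever $L,N\in\mathbb L$, $L\sqsubseteq N$, and $p$ is a hole position of $L$.

From now on, $\mathbb L$ is a layer system and $\mathcal R$ is weakly layered according to $\mathbb L$.

**Lemma 3.2.** *Every term $t$ has a greatest top, and this top is non-empty.*

*Proof.* There are finitely many tops of $t$, and one is non-empty by (L₁). So it suffices to show that $L\sqcup N$ is a top if $L$ and $N$ are. If the root of $L$ is in $\mathcal F$, this follows from (L₃) at the root position. Otherwise $L=\square$ or $L=t$, and $L\sqcup N$ is $N$ or $L$. ∎

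**Definition 3.3.** Let $t=M[a_1,\dots,a_n]$, where $M$ is the max-top of $t$. The proper subterms $a_1,\dots,a_n$ are the *aliens* of $t$. The *rank* of $t$ is one more than the largest rank of an alien, and is $1$ if there are no aliens.

Thus the terms of rank one are the terms in $\mathbb L$. We call a step from $t$ a *top step* if its position is in $\mathrm{Pos}_{\mathcal F}(M)$. Any other step rewrites one occurrence of an alien and is called an *alien step*.

It is convenient to let each hole remember the subterm it stands for.

**Definition 3.4.** For each term $a$ we introduce a new variable $\langle a\rangle\notin\mathcal V$, its *name*, and give it the rank of $a$. *Named terms* are built from $\mathcal F$, $\mathcal V$, and names. The word "term" alone still refers to terms without names.

1. The substitution $\theta$ replaces each name $\langle a\rangle$ by $a$.
2. The context $u^\circ$ results from the named term $u$ by replacing all names with holes. We call $u$ *flat* if $u^\circ\in\mathbb L$.
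3. The *cap* of a term $t$ with max-top $M$ and aliens $a_1,\dots,a_n$ is $\hat t=M[\langle a_1\rangle,\dots,\langle a_n\rangle]$.
4. An *unfolding* $u\rightsquigarrow v$ replaces one occurrence of a name $\langle a\rangle$ by $\hat a$.

The cap $\hat t$ is flat, satisfies $\hat t\theta=t$, and contains only names of rank less than $\mathrm{rank}(t)$. Three more properties are immediate.

- **(N₁)** A named term $u$ is determined by $u^\circ$ and $u\theta$.
- **(N₂)** If $u$ is flat and $\sigma$ replaces all names by terms, then $u^\circ$ is a top of $u\sigma$.
- **(N₃)** If $u\rightsquigarrow v$, then $u\theta=v\theta$ and $u^\circ\sqsubset v^\circ$.

The next lemma says that every kind of fusion is a sequence of unfoldings.

**Lemma 3.5.** *If $u$ is flat and $u\theta=t$, then $u\rightsquigarrow^*\hat t$.*

*Proof.* Let $M$ be the max-top of $t$. By (N₂) we have $u^\circ\sqsubseteq M$. We prove the claim for all $u$, flat or not, with $u\theta=t$ and $u^\circ\sqsubseteq M$. We use induction on the number of non-hole symbols of $M$ missing from $u^\circ$.

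If $u^\circ=M$, then $u=\hat t$ by (N₁). Otherwise there is a position $p$ with $u|_p=\langle a\rangle$ and $M|_p\neq\square$. Let $N$ be the max-top of $a$. Both $N$ and $M|_p$ are below $a$ in the order $\sqsubseteq$. If $M|_p$ is a variable, it equals $a$, so $N\sqsubseteq M|_p$. If not, $M[M|_p\sqcup N]_p$ is a top of $t$ by (L₃), so again $N\sqsubseteq M|_p$. Unfolding at $p$ therefore gives a $v$ with $v\theta=t$ and $u^\circ\sqsubset v^\circ\sqsubseteq M$, and the induction hypothesis applies to $v$. ∎

**Lemma 3.6.** *For every step $s\to t$ there is a flat $v$ with $v\rightsquigarrow^*\hat t$ such that the following hold.*

1. *For a top step, $\hat s\to v$ with the same position and rule.*
2. *For an alien step that rewrites the alien $a$ to $b$, we obtain $v$ from $\hat s$ by replacing the corresponding occurrence of $\langle a\rangle$ with $\langle b\rangle$.*

*Proof.* By Lemma 3.5 it suffices that $v$ is flat and $v\theta=t$. This is clear in case (2).

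In case (1), let $s\to_{p,\ell\to r}t$. By (W) we have $\hat s^\circ\to_{p,\ell\to r}L$ with $L\in\mathbb L$. So $\ell$ matches both $(\hat s|_p)^\circ$ and $(\hat s|_p)\theta$. The first match shows that the function symbols of $\ell$ are present in $\hat s|_p$. If $u_1$ and $u_2$ are the subterms of $\hat s|_p$ at two occurrences of the same variable of $\ell$, the two matches give $u_1^\circ=u_2^\circ$ and $u_1\theta=u_2\theta$. Hence $u_1=u_2$ by (N₁), and so $\hat s\to_{p,\ell\to r}v$ for some $v$. Applying $(\cdot)^\circ$ and $\theta$ to this step yields $v^\circ=L$ and $v\theta=t$. ∎

**Example 3.7.** We use a system from [3, Example 3.4]. Write $\mathsf c_n$ for $\mathsf g^n(\mathsf c)$. The rules $\mathsf f(x,x)\to\mathsf e$ and $\mathsf c\to\mathsf g(\mathsf c)$ satisfy (W) and (C₁) for

$$\mathbb L=\{\,\mathsf e,\ \mathsf c_n,\ \mathsf g^n(z),\ \mathsf f(z,z'),\ \mathsf f(\mathsf c_{n+1},\mathsf c_{m+1})\mid z,z'\in\mathcal V\cup\{\square\},\ n,m\geq0\,\}.$$

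For the alien step $\mathsf f(\mathsf c_1,\mathsf c_0)\to\mathsf f(\mathsf c_1,\mathsf c_1)$, Lemma 3.6 gives

$$v=\mathsf f(\langle\mathsf c_1\rangle,\langle\mathsf c_1\rangle)\rightsquigarrow\mathsf f(\mathsf c_1,\langle\mathsf c_1\rangle)\rightsquigarrow\mathsf f(\mathsf c_1,\mathsf c_1).$$

The named term in the middle is not flat, which reflects the failure of (C₂).

Finally we show that rewriting does not increase ranks. We need this in a local form.

**Definition 3.8.** A position $p$ is *$k$-low* in a named term $u$ if it is a position of $u$ and all names in $u|_p$ have rank at most $k$.

Unfolding preserves $k$-low positions. A term $t$ has rank at most $k+1$ exactly when the root position is $k$-low in $\hat t$.

**Lemma 3.9.** *Let $s\to t$ be a step that is not strictly above $p$. If $p$ is $k$-low in $\hat s$, then it is $k$-low in $\hat t$. In particular, $\mathrm{rank}(t)\leq\mathrm{rank}(s)$ for every step $s\to t$.*

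*Proof.* The second claim is the first at the root position. We use induction on the size of $s$. Take $v$ from Lemma 3.6. It suffices to show that $p$ is $k$-low in $v$. For a top step, $v|_p$ equals $\hat s|_p$ or is a reduct of it, so it contains no new names. For an alien step, a name $\langle a\rangle$ is replaced by $\langle b\rangle$ with $a\to b$, and $\mathrm{rank}(b)\leq\mathrm{rank}(a)$ by the induction hypothesis. ∎

## 4. Confluence by Layer Systems

We first state the results. The first two are Theorems 4.1 and 4.3 of [3].

**Theorem 4.1.** *A weakly layered, left-linear TRS is confluent if it is confluent on terms of rank one.*

**Definition 4.2** ([3]). Let $\Diamond$ be a new unary function symbol. The TRS $\mathcal R$ is *bounded duplicating* if no rewrite sequence of $\mathcal R\cup\{\Diamond(x)\to x\}$ applies the rule $\Diamond(x)\to x$ infinitely often.

**Theorem 4.3.** *A weakly layered, bounded duplicating TRS is confluent if it is confluent on terms of rank one.*

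The third result contains Theorem 4.6 of [3], which additionally assumes (C₂).

**Theorem 4.4.** *A weakly layered TRS that satisfies (C₁) is confluent if it is confluent on terms of rank one. In particular, this holds for every layered TRS.*

**Example 4.5.** Add to Example 3.7 the rule $\mathsf h(\mathsf d,x)\to\mathsf h(x,x)$, and add to $\mathbb L$ all contexts over $\{\mathsf h,\mathsf d\}$. Conditions (W) and (C₁) still hold. Terms of rank one are confluent: the new rule is orthogonal, every reduct of $\mathsf f(\mathsf c_{n+1},\mathsf c_{m+1})$ reduces to $\mathsf e$, and the remaining terms rewrite deterministically. So Theorem 4.4 applies.

None of the three theorems of [3] applies with this layer system. Condition (C₂) fails, the TRS is not left-linear, and the cycle $\mathsf h(\mathsf d,\Diamond(\mathsf d))\to\mathsf h(\Diamond(\mathsf d),\Diamond(\mathsf d))\to\mathsf h(\mathsf d,\Diamond(\mathsf d))$ refutes bounded duplication.

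We derive all three theorems from the following criterion.

**Theorem 4.6.** *A weakly layered TRS is confluent if and only if any two terms connected by a conversion of top steps are joinable.*

Section 4.1 sets up an induction for Theorem 4.6, and Section 4.2 carries out the induction step. Section 4.3 verifies the criterion in the three situations. Section 4.4 combines the two parts.

### 4.1 Proof Setup

We grade steps by the rank of the alien in which they take place.

**Definition 4.7.** For $k\geq0$, we write $s\to_k t$ if $s\to t$ is a top step or rewrites an alien of rank at most $k$. Let $(J_k)$ be the statement that $s\leftrightarrow_k^*t$ implies that $s$ and $t$ are joinable.

The joining steps in $(J_k)$ are unrestricted. The relation $\to_0$ consists of the top steps, and $\to$ is the union of the chain ${\to_0}\subseteq{\to_1}\subseteq\cdots$. By (N₂) and Lemma 3.2, for every $\sigma$ that replaces all names by terms,

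$$u\text{ flat and }u\to v\quad\text{imply}\quad u\sigma\to_0v\sigma.\tag{1}$$

### 4.2 Elimination of Alien Steps

Once a subterm has fused with the top layer, it can be rewritten at will using only top steps and steps in aliens of smaller rank. The next lemma makes this precise. Its context $C$ may contain names.

**Lemma 4.8.** *Let $C[u_1,\dots,u_n]$ be flat, let all names in $u_1,\dots,u_n$ have rank at most $k$, and let $\sigma$ replace all names by terms. If $u_i\theta\to^*b_i$ for all $i$, then*

$$(C\sigma)[u_1\theta,\dots,u_n\theta]\ \to_k^*\ (C\sigma)[b_1,\dots,b_n].$$

*Proof.* Let $s$ be the term on the left and let $p_1,\dots,p_n$ be the hole positions of $C$. Obtain $D$ from $C$ by replacing each name $x$ with $\langle x\sigma\rangle$. Then $w=D[u_1,\dots,u_n]$ is flat and $w\theta=s$. Each $p_i$ is $k$-low in $w$, and hence in $\hat s$ by Lemma 3.5.

Perform the given rewrite sequences in $s$, one after the other. Each step is at or below some $p_i$, and so is strictly above none of $p_1,\dots,p_n$. By Lemma 3.9 these positions remain $k$-low in the caps of all terms encountered. If a step at or below $p_i$ rewrites an alien, then the name of that alien is a leaf of the cap whose position is comparable with $p_i$. This leaf lies at or below $p_i$, so the alien has rank at most $k$. ∎

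**Lemma 4.9 (Main Lemma).** *$(J_k)$ implies $(J_{k+1})$.*

*Proof.* The terms of rank at most $k+1$ are closed under rewriting by Lemma 3.9, and all their steps are $\to_k$-steps. By $(J_k)$, the TRS is confluent on them.

Fix a conversion $t_0\leftrightarrow_{k+1}^*t_1$. Each of its alien steps applies a step $a\to b$ to an alien $a$. These pairs $\{a,b\}$ are the edges of a finite graph whose set $S$ of end points consists of terms of rank at most $k+1$. Choose a common reduct for each connected component, and let $\rho(a)$ be the one for the component of $a\in S$. Define a substitution $\tau$ on names by recursion on the size of $a$:

$$\langle a\rangle\tau=\begin{cases}\rho(a)&\text{if }a\in S,\\ \hat a\tau&\text{otherwise.}\end{cases}$$

Induction on the size of $a$ gives $a\to^*\langle a\rangle\tau$. Hence

$$u\theta\to^*u\tau\quad\text{for all named terms }u.\tag{2}$$

We claim that $\hat s\tau\leftrightarrow_k^*\hat t\tau$ for every step $s\to t$ of the conversion. This suffices, because then $\hat t_0\tau$ and $\hat t_1\tau$ are joinable by $(J_k)$, and they are reducts of $t_0$ and $t_1$ by (2).

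To prove the claim, take $v\rightsquigarrow^*\hat t$ from Lemma 3.6. For a top step, $\hat s\tau\to_0v\tau$ by (1). For an alien step, $\hat s\tau=v\tau$ because $\rho(a)=\rho(b)$. It remains to connect $v\tau$ with $\hat t\tau$.

We show that each named term in the sequence $v\rightsquigarrow^*\hat t$ can be written as $C[u_1,\dots,u_n]$ such that $u_i\theta\in S$ for all $i$, all names in the $u_i$ have rank at most $k$, and

$$v\tau=(C\tau)[\rho(u_1\theta),\dots,\rho(u_n\theta)].\tag{3}$$

Initially take $C=v$ and $n=0$. For an unfolding of an occurrence of $\langle a\rangle$ there are three cases.

1. The occurrence is in some $u_i$. Unfolding it preserves $u_i\theta$ and the bound on ranks.
2. The occurrence is in $C$ and $a\notin S$. Unfolding it preserves $C\tau$, since $\langle a\rangle\tau=\hat a\tau$.
3. The occurrence is in $C$ and $a\in S$. Make it a new hole of $C$, filled by $\hat a$. The names in $\hat a$ have rank at most $k$, and (3) is preserved since $\langle a\rangle\tau=\rho(\hat a\theta)$.

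At the end we have such a decomposition of $\hat t$, which is flat. Now apply Lemma 4.8 twice, once to the sequences $u_i\theta\to^*\rho(u_i\theta)$ and once to the sequences $u_i\theta\to^*u_i\tau$ from (2). This gives

$$v\tau\ \leftarrow_k^*\ (C\tau)[u_1\theta,\dots,u_n\theta]\ \to_k^*\ \hat t\tau,$$

which proves the claim. ∎

**Example 4.10.** In Example 3.7, let $k=0$ and consider the conversion

$$\mathsf e\leftarrow_0\mathsf f(\mathsf c_0,\mathsf c_0)\to_1\mathsf f(\mathsf c_1,\mathsf c_0)\to_1\mathsf f(\mathsf c_1,\mathsf c_1).$$

Here $S=\{\mathsf c_0,\mathsf c_1\}$, and we may choose $\mathsf c_2$ as the common reduct. Then $\tau$ maps the caps of both middle terms to $\mathsf f(\mathsf c_2,\mathsf c_2)$. The end points have no aliens and stay as they are. The result is the conversion of top steps $\mathsf e\leftarrow_0\mathsf f(\mathsf c_2,\mathsf c_2)\leftarrow_0^*\mathsf f(\mathsf c_1,\mathsf c_1)$.

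### 4.3 Confluence of Top Steps

In this subsection $\mathcal R$ is confluent on terms of rank one.

By (L₂), a named term is flat exactly when replacing its names injectively by unused variables of $\mathcal V$ gives a term of rank one. Such a renaming does not affect rewriting. Hence *flat named terms are closed under rewriting, and rewriting is confluent on them*. With (1) we see that $u\to^*v$ implies $u\theta\to_0^*v\theta$ for flat $u$.

**Lemma 4.11.** *If $\mathcal R$ is left-linear, then $\to_0$ is confluent.*

*Proof.* Write $s\Rightarrow t$ if $\hat s\to^*v$ and $v\theta=t$ for some $v$. By Lemma 3.6 and the remark above, ${\to_0}\subseteq{\Rightarrow}\subseteq{\to_0^*}$. We show that $\Rightarrow$ has the diamond property. Any two reducts of $\hat s$ are flat and have a common reduct. So it suffices to show that $v\theta\Rightarrow w\theta$ whenever $v$ is flat and $v\to^*w$.

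Let $t=v\theta$ and $v'=v^\circ[x_1,\dots,x_n]$, with distinct fresh variables $x_i$. Then $v=v'\chi$, where $\chi$ maps each $x_i$ to a name. By Lemma 3.5 we also have $\hat t=v'\sigma$ for a substitution $\sigma$ on the $x_i$ with $x_i\sigma\theta=x_i\chi\theta$.

Whether a linear left-hand side matches depends only on function symbols. Hence $v\to^*w$ lifts to a sequence $v'\to^*w'$ with $w'\chi=w$. It follows that $\hat t\to^*w'\sigma$ and $w'\sigma\theta=w'\chi\theta=w\theta$, so $t\Rightarrow w\theta$. ∎

In the other two situations, top steps cannot cause fusion infinitely often.

**Definition 4.12.** We write $s\succ t$ if $\hat s\to^*v\rightsquigarrow^+\hat t$ for some $v$.

**Lemma 4.13.** *If $\succ$ is well-founded, then $\to_0$ is confluent.*

*Proof.* We show by induction along $\succ$ that any two $\to_0$-reducts $t_1,t_2$ of a term $s$ have a common $\to_0$-reduct.

Translate the steps of $s\to_0^*t_i$ by Lemma 3.6. Stop after the first step that needs an unfolding, or at $t_i$ if there is no such step. This yields $\hat s\to^*v_i$ with $v_i\theta\to_0^*t_i$, where $s\succ v_i\theta$ or $v_i\theta=t_i$. In both cases, $t_i$ has a common $\to_0$-reduct with every $\to_0$-reduct of $v_i\theta$. In the first case this is the induction hypothesis, and in the second it is trivial.

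Let $w$ be a common reduct of $v_1$ and $v_2$. Since $v_1\theta\to_0^*w\theta$, the terms $t_1$ and $w\theta$ have a common $\to_0$-reduct $t'$. Since $v_2\theta\to_0^*w\theta\to_0^*t'$, the terms $t_2$ and $t'$ have one too, and it is also a $\to_0$-reduct of $t_1$. ∎

**Lemma 4.14.** *If $\mathcal R$ is bounded duplicating or satisfies (C₁), then $\succ$ is well-founded.*

*Proof.* Suppose that $\mathcal R$ is bounded duplicating. Define a substitution $\delta$ by $\langle a\rangle\delta=\Diamond(\hat a\delta)$, recursively in the size of $a$. It maps rewrite steps to rewrite steps and each unfolding to an application of $\Diamond(x)\to x$. An infinite descending $\succ$-chain would therefore contradict Definition 4.2.

Suppose that (C₁) holds. If $\hat t\to v$, then $t\to v\theta$ is a top step and $v^\circ$ is the context $L$ of (W). By (C₁) and (N₁), $v$ is a name or the cap of $v\theta$. Since names cannot be rewritten, every reduct of a cap is a name or a cap.

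Now let $\hat s\to^*v\rightsquigarrow^+\hat t$. By (N₃) we have $v\theta=t$ and $v\neq\hat t$, so $v$ is not a cap. Hence $v=\langle t\rangle$, and this name occurs in $\hat s$. Thus $s\succ t$ implies that $t$ is a proper subterm of $s$. ∎

### 4.4 Proof of Main Theorems

*Proof of Theorem 4.6.* In a confluent TRS, all convertible terms are joinable. Conversely, the stated condition is $(J_0)$, so Lemma 4.9 gives $(J_k)$ for every $k$. Any conversion is finite and hence a $\to_k$-conversion for some $k$. Its end points are therefore joinable. ∎

*Proof of Theorems 4.1, 4.3, and 4.4.* The relation $\to_0$ is confluent, by Lemma 4.11 for the first theorem and by Lemmata 4.13 and 4.14 for the other two. So terms connected by top steps are joinable, and Theorem 4.6 applies. ∎

## 5. Related Work

The closest work is [3], which supplies the definitions and the statements reproved here. Layer systems first appeared in [5], and Felgenhauer and Rapp [4] formalized the framework in Isabelle/HOL. The version in [5] has no condition (C₂), but its hypotheses are defined differently and its proof follows the non-constructive method of [10] (see [3, Section 7.2]).

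### 5.1 Layer Systems

Lemma 3.2 and the rank inequality in Lemma 3.9 are also in [3], and the use of (L₃) in Lemma 3.5 is the one made there in Lemma 3.8. Linearization in the left-linear case and marking aliens with $\Diamond$ in the bounded duplicating case are ideas of that paper as well.

The difference lies in the induction. In [3], which builds on van Oostrom's proof of modularity [15], it runs over the rank of the term at the source of a peak. At each stage the max-top and the aliens of small rank are combined into a base context. Rewriting in base contexts must then be analyzed in each of the three situations. As it includes steps in some aliens, it can make other aliens fuse, and (C₂) is imposed to prevent this.

Our induction runs over the ranks of the aliens rewritten in a conversion, with no bound on the ranks of the terms in it. The hypotheses specific to the three situations are used only at stage zero, where no alien is rewritten. This is why base contexts, shallow contexts, and (C₂) disappear. Moreover, common reducts are chosen for a whole conversion at once, which removes the imbalance measure, the labels, and decreasing diagrams.

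### 5.2 Modularity

Several ingredients come from proofs of Toyama's theorem. Replacing aliens by variables, and joinable aliens by a common reduct, goes back to Toyama [13] and to Klop, Middeldorp, Toyama, and de Vrijer [10]. Caps and alien substitutions are used by Jouannaud and Toyama [8], who also reason about conversions. That a fusing alien leaves only aliens of smaller rank behind is the observation driving [15]. Ohlebusch [12] derives confluence from normalization of collapsing reduction, a condition related to the hypothesis of Lemma 4.13.

The proof of Lemma 4.13 follows Huet's proof [7] of Newman's lemma [11]. Mapping a conversion into a smaller relation, as in Lemma 4.9, is in the spirit of Hardin's interpretation method [6]. We have not found Theorem 4.6, or its proof by the substitution $\tau$, in earlier work.

### 5.3 Constructivity

The proof in [3] is constructive, and the simplification keeps this property. Suppose that max-tops can be computed and that a procedure joins peaks from terms of rank one. Steps are given with their positions and rules.

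Then the sequences in Lemmata 3.5, 3.6, and 4.8 can be computed. Lemma 4.11 constructs its diamonds explicitly. Lemma 4.13 is a recursion along $\succ$ whose case distinction is a syntactic comparison with a cap. Either gives a procedure for $(J_0)$. Lemma 4.9 reads a finite graph off the given conversion and calls the procedure for $(J_k)$ finitely often. At no point must one decide whether two terms are joinable or whether a layer can eventually fuse. Thus the effective version of the main result [3, Corollary 7.3] also follows, again without (C₂).

## 6. Conclusion

For weakly layered systems, confluence reduces to the joinability of conversions in the topmost layer. This gives a short common proof of the three main theorems of [3] and shows that (C₂) is redundant in the third. The applications in [3, Section 5] use only the statements of these theorems, so they carry over with one condition fewer to verify.

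The passage to variable-restricted layer systems in [3, Section 6] is a separate argument built on the main theorems, and we have not reworked it. It would be interesting to know whether Theorem 4.6 shortens it too.
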